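\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathrm K}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\E}{\mathrm E}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\on}{\text{ on }}
\newcommand{\res}{\operatorname{res}}
\newcommand{\perf}{\mathrm{perf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Tilting and homotopy invariance for $\K$-theory\\ over arbitrary perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

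\begin{abstract}
\noindent
We show that the $\K$-theory with supports in $p$ of a smooth algebra over any perfectoid ring is invariant under tilting. It is therefore homotopy invariant, and modulo $p$ it vanishes above the relative dimension. This removes the base valuation ring from the theorems of Antieau--Mathew--Morrow. We then extend homotopy invariance to all algebras which locally have a $p$-basis. In particular, Cartier smooth $\FF_p$-algebras with finitely generated differentials are $\K$-regular.
\end{abstract}

\section{Introduction}

This paper concerns two ways in which perfectoid rings resemble regular rings in algebraic $\K$-theory. It grows out of the following theorem, which extends work of Quillen, Hiller and Kratzer on perfect rings and of Nizio\l\ \cite{Niz} on absolutely integrally closed valuation rings.

\begin{theorem}[Antieau--Mathew--Morrow {\cite[Thms.~5.10, 5.12]{AMM}}]\label{old}
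Let $A$ be a perfectoid ring which is an algebra over a perfectoid valuation ring, and let $R$ be a smooth $A$-algebra of relative dimension $\le d$. Then the fibre of $\K(R;\FF_p)\to\K(R[1/p];\FF_p)$ is $d$-truncated, and $\K(R;\ZZ_p)\simeq\KH(R;\ZZ_p)$.
\end{theorem}

The proof uses cdh descent over the tilt, and the valuation ring serves to reduce to finite valuative dimension. Its authors ask whether this hypothesis can be dropped \cite[Question~5.14]{AMM}. Motivic refinements have since been obtained over perfectoid valuation rings by Bouis--Kundu \cite{BK} and for perfect rings by Bouis \cite{Bou}, but to our knowledge the question has remained open. We answer it by identifying the fibre integrally.

\begin{theorem}[Theorem~\ref{tilting}]\label{introtilt}
Let $A$ be any perfectoid ring, and write $A/p=A^\flat/a$. Let $R$ be a smooth $A$-algebra and $R'$ a smooth $A^\flat$-algebra with $R'/a\cong R/p$. Then
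\[\K(R\on p)\simeq\K(R'\on a).\]
\end{theorem}

Combined with what is known in characteristic $p$, this gives Theorem~\ref{old} over every base, with a better bound in the $p$-torsion-free case.

\begin{theorem}[Corollaries~\ref{homotopy} and~\ref{truncated}, Example~\ref{sharp}]\label{intromain}
Let $A$ be any perfectoid ring and $R$ a smooth $A$-algebra of relative dimension $\le d$.
\begin{enumerate}
\item The fibre of $\K(R;\FF_p)\to\K(R[1/p];\FF_p)$ is $d$-truncated, and it is $(d-1)$-truncated if $A$ is $p$-torsion-free. Both bounds are optimal.
\item The map $\K(R\on p)\to\KH(R\on p)$ is an equivalence. Hence $\K(R;\ZZ_p)\simeq\KH(R;\ZZ_p)$.
\end{enumerate}
\end{theorem}

Write $A=W(A^\flat)/\xi$. The difficulty is that the Teichm\"uller digits of $\xi$ may be algebraically independent, so that $\xi$ is not defined over any finite-dimensional subring. We observe that, at each stage of a limit argument, all but finitely many digits may be taken to be free variables. We apply cdh descent only to the remaining variables. The free ones do not disturb coherence, and d\'evissage applies.

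Once the base is arbitrary, one can ask how much of the smoothness is needed. In characteristic $p$, \cite[Question~5.2]{AMM} asks whether all Cartier smooth algebras satisfy $\K=\KH$. We prove that it is enough to have $p$-bases locally, in any characteristic and with no finiteness hypothesis. A $p$-basis is a family of elements making the reduction modulo $p$ relatively perfect over a polynomial ring (Definition~\ref{pbasis}).

\begin{theorem}[Theorem~\ref{regular}]\label{introbasis}
Let $A$ be a perfectoid ring or the ring of Witt vectors of a perfect ring. Let $R$ be an $A$-algebra with bounded $p$-power torsion, such that $R_{\mathfrak m}$ has a $p$-basis over $A$ for each maximal ideal $\mathfrak m$ containing $p$. Then $\K(R\on p)\simeq\KH(R\on p)$, and so $\K(R;\ZZ_p)\simeq\KH(R;\ZZ_p)$.
\end{theorem}

This contains all three cases of \cite[Thm.~1.5]{AMM}. It also applies to rings such as $A[[t_1,\dots,t_n]]$, which are not in general of finite type over a perfectoid ring.

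\begin{corollary}[Corollary~\ref{cartier}]
If $R$ is a Cartier smooth $\FF_p$-algebra with $\Omega^1_R$ finitely generated, then $\K(R)\simeq\KH(R)$.
\end{corollary}

The proof of Theorem~\ref{introbasis} descends $\K$-regularity from the perfectoid ring obtained by extracting all $p$-power roots of a $p$-basis. Transfers show that the obstruction is killed by symbols in the basis elements. We then use residues to construct an analogue of contraction with a vector field, which cancels these symbols.

We do not settle the Cartier smooth question in general, and we do not extend Theorem~\ref{intromain}(1) beyond smooth algebras. See Questions~\ref{q1} and~\ref{q2}.

\subsection*{Notation}
Rings are commutative, and $\K$ is nonconnective $\K$-theory. A spectrum is \emph{$d$-truncated} if its homotopy vanishes above degree $d$. For a finitely generated ideal $I\subset S$, $\K(S\on I)$ is the $\K$-theory of the category $\Perf(S\on I)$ of perfect complexes supported on $V(I)$; similarly for $\KH$. References to \cite{AMM} follow the numbering of the arXiv version.

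We often use \emph{formal invariance}: if $S\to S'$ induces an equivalence of Koszul complexes on generators of $I$, then $\Perf(S\on I)\simeq\Perf(S'\on IS')$ \cite[Lem.~5.12]{Bha}. This applies to the derived $I$-completion of $S$.

Let $B$ be a perfect $\FF_p$-algebra. An element of $W(B)$ is \emph{distinguished} if it has the form $\xi=[a]+pu$ with $u=\sum[u_i]p^i$ a unit. Then $W(B)/(p,\xi)=B/a$, and $p$ itself is distinguished. Such a $\xi$ is a nonzerodivisor. Indeed, if it kills $f=\sum[f_i]p^i$, then $af_0=0$ and $af_1+u_0f_0=0$, so $f_0^2=0$; thus $p$ divides $f$, and we can iterate. Every perfectoid ring $A$ is $W(A^\flat)/\xi$ with $\xi$ distinguished, and it has bounded $p$-power torsion \cite[\S3]{BMS}.

\section{D\'evissage}

In this section we treat a class of infinite-dimensional bases over which the relevant rings are coherent. Put
\[U=\FF_p[y_1,y_2,\dots]_{\perf}.\]
Call a ring \emph{regular coherent} if all of its finitely presented modules are perfect; no bound on their projective dimensions is imposed. Such a ring is coherent, so every bounded pseudo-coherent complex over it is perfect.

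\begin{lemma}\label{coherent}
If $V$ is a valuation ring over $\FF_p$, then every smooth $V\otimes_{\FF_p}U$-algebra is regular coherent.
\end{lemma}
\begin{proof}
Such an algebra is a filtered colimit of smooth $V$-algebras along flat maps. Smooth $V$-algebras are regular coherent \cite[Cor.~2.3]{AMM}. A finitely presented module descends to some stage, and a finite projective resolution there remains a resolution after flat base change.
\end{proof}

The next lemma is a variant of \cite[Prop.~A.3]{AMM}. We write $\mathrm G$ for the connective $\K$-theory of finitely presented modules over a coherent ring.

\begin{lemma}\label{heart}
Let $I\subset S$ be a finitely generated ideal with $S/I$ coherent. Suppose that, for all $n\ge0$, every finitely presented $(S/I)[T_1,\dots,T_n]$-module is perfect over $S[T_1,\dots,T_n]$. Then restriction of scalars induces an equivalence $\mathrm G(S/I)\simeq\K(S\on I)$.
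\end{lemma}
\begin{proof}
Let $M$ be a finitely presented $S$-module killed by a power of $I$. Then $M/IM$ is perfect, so $IM$ is finitely presented. By induction on the power, $M$ is perfect. The lowest homology module of an object of $\Perf(S\on I)$ is such an $M$. By induction on the number of nonzero homology modules, all truncations of the object are perfect. Thus $\Perf(S\on I)$ has a bounded $t$-structure, whose heart $\mathcal A$ consists of the modules $M$ above.

The same holds over each $S[T_1,\dots,T_n]$. In this situation the theorem of the heart of Barwick and Antieau--Gepner--Heller identifies $\K(S\on I)$ with the connective $\K$-theory of $\mathcal A$; see \cite[Thm.~A.1]{AMM}. Quillen's d\'evissage theorem \cite[\S5]{Qui}, applied to the $I$-adic filtration, identifies the latter with $\mathrm G(S/I)$.
\end{proof}

\begin{proposition}\label{special}
Let $V$ be a perfect valuation ring of characteristic $p$ and $B=V\otimes_{\FF_p}U$. Let $\xi=[a]+pu\in W(B)$ be distinguished, with $a\in V$. For every smooth $W(B)$-algebra $S$, restriction of scalars induces an equivalence
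\[\K(S/\xi\on p)\simeq\K(S\on(p,\xi)).\]
\end{proposition}
\begin{proof}
Both sides vanish if $a$ is a unit, so assume it is not. Put $A=W(B)/\xi$ and $R=S/\xi$. The ring $S/p$ is regular coherent by Lemma~\ref{coherent}, so its quotient $R/p=S/(p,\xi)$ is coherent. We show that a finitely presented $R/p$-module $M$ is perfect over both $S$ and $R$. As this applies equally to polynomial rings over $S$, Lemma~\ref{heart} will identify both sides compatibly with $\mathrm G(R/p)$.

The module $M$ is perfect over $S/p$, hence over $S$. Since $R$ is perfect over $S$, it follows that $M$ is pseudo-coherent over $R$ \cite[Tag 064Z]{Stacks}.

To bound its Tor-amplitude we pass to the reduced special fibre, as in \cite{BIM}. Let $V_0=V/\sqrt{aV}$, a perfect valuation ring. Put $B_0=V_0\otimes U$ and $R_0=R\otimes_AB_0$. The image of $\xi$ in $W(B_0)$ is a unit multiple of $p$, so
\[A\otimes^L_{W(B)}W(B_0)\simeq B_0\simeq B\otimes^L_{W(B)}W(B_0).\]
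The underlying complex of $M\otimes^L_RR_0$ is therefore
\[M\otimes^L_AB_0\simeq M\otimes^L_{W(B)}W(B_0)\simeq M\otimes^L_BB_0\simeq M\otimes^L_VV_0.\]
This is bounded, because $V$ has flat dimension $\le1$. By Lemma~\ref{coherent}, $M\otimes^L_RR_0$ is perfect over $R_0$.

Every residue field $k$ of $R$ in which $p=0$ is an $R_0$-algebra, and $M\otimes^L_Rk=0$ for the other residue fields. So the complexes $M\otimes^L_Rk$ are uniformly bounded. A pseudo-coherent complex with this property is perfect \cite[Tags 068V, 068W]{Stacks}.
\end{proof}

\section{Smooth algebras over perfectoid rings}

We now prove Theorems~\ref{introtilt} and~\ref{intromain}. We need two inputs from \cite{AMM}. The first is their cdh descent theorem, together with the fact that finitary cdh sheaves in finite valuative dimension are detected on valuation rings \cite[Cor.~2.4.19]{EHIK}.

\begin{proposition}[{\cite[Thm.~4.4, Prop.~4.6]{AMM}}]\label{cdh}
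Let $C$ be the perfection of a finitely generated $\FF_p$-algebra. Let $F$ be a $W(C)$-linear functor between small stable $\infty$-categories which vanish after inverting $p$. If $F\otimes_{W(C)}W(V)$ is an equivalence on $\K$-theory for every perfect valuation ring $V$ over $C$, then so is $F$.
\end{proposition}

\begin{theorem}[{\cite[Props.~5.1, 5.8, Cor.~5.4]{AMM}}]\label{perfect}
Let $R$ be smooth of relative dimension $\le d$ over a perfect $\FF_p$-algebra $B$. Then $\K(R)\simeq\KH(R)$, and $\K(R;\FF_p)$ is $d$-truncated. Moreover $\K(B;\FF_p)\simeq R\Gamma_{\mathrm{cdh}}(B,\FF_p)$ naturally in $B$.
\end{theorem}

The following d\'evissage theorem is the main step. The case $\xi=p$ is due to Antieau--Mathew--Morrow \cite[Prop.~5.5]{AMM}, extending \cite[Cor.~5.6]{BS}.

\begin{theorem}\label{devissage}
Let $B$ be a perfect $\FF_p$-algebra, $\xi\in W(B)$ distinguished, and $S$ a smooth $W(B)$-algebra. Then restriction of scalars induces an equivalence
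\[\K(S/\xi\on p)\simeq\K(S\on(p,\xi)).\]
\end{theorem}
\begin{proof}
With $S/\xi$ understood as a derived quotient, the map is defined for any ring $S$ and element $\xi$. It commutes with filtered colimits, and by formal invariance it is unchanged by maps which are equivalences on derived reductions modulo $p$.

Write $\xi=[a]+p\sum[u_i]p^i$. Choose a subring $C_0\subset B$, the perfection of a finitely generated $\FF_p$-algebra, which contains $a$ and $u_0^{\pm1}$ and over which the smooth $B$-algebra $S/p$ has a smooth model. Lift the model to a smooth $W(C_0)$-algebra $S_0$ \cite[Tag 07M8]{Stacks}. By infinitesimal lifting, $S$ and $S_0\otimes_{W(C_0)}W(B)$ have isomorphic $p$-completions. We may thus assume that they are equal.

Make $B$ an algebra over $C_0\otimes U$ by $y_i\mapsto u_i$. Then $\xi$ is the image of the distinguished element
\[[a]+p[u_0]+p^2[y_1]+p^3[y_2]+\cdots\in W(C_0\otimes U).\]
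Write $B$ as a filtered colimit of perfections $B_\alpha$ of finitely presented $C_0\otimes U$-algebras. The map $\varinjlim W(B_\alpha)\to W(B)$ is an isomorphism modulo $p$ between $p$-torsion-free rings, so it suffices to treat each $B_\alpha$. The relations defining $B_\alpha$ involve only finitely many of the $y_i$. After renumbering the others, we may therefore assume that
\[B=C\otimes_{\FF_p}U,\qquad a\in C,\]
where $C$ is the perfection of a finitely generated $\FF_p$-algebra.

Now regard $\Perf(S/\xi\on p)\to\Perf(S\on(p,\xi))$ as a $W(C)$-linear functor. Let $V$ be a perfect valuation ring over $C$. Since $B$ is flat over $C$, the map
\[W(B)\otimes^L_{W(C)}W(V)\longrightarrow W(V\otimes U)\]
is an equivalence modulo $p$. The base change of our functor to $W(V)$ is thus the corresponding functor for $S\otimes_{W(B)}W(V\otimes U)$. This is an equivalence on $\K$-theory by Proposition~\ref{special}, and Proposition~\ref{cdh} completes the proof.
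\end{proof}

\begin{theorem}\label{tilting}
Let $B$ be a perfect $\FF_p$-algebra, $\xi=[a]+pu$ distinguished, and $A=W(B)/\xi$. Let $R$ be a smooth $A$-algebra and $R'$ a smooth $B$-algebra with $R'/a\cong R/p$ over $B/a$. Then there is an equivalence $\K(R\on p)\simeq\K(R'\on a)$, compatible with adjoining polynomial variables.
\end{theorem}
\begin{proof}
Lift $R$ to a smooth $W(B)$-algebra $S$. The smooth $B$-algebras $S/p$ and $R'$ agree modulo $a$, so their $a$-adic completions are isomorphic. These are also the derived completions, since $B$ is reduced and so has bounded $a$-power torsion. We may therefore assume that $R'=S/p$. Consider
\[\K(R\on p)\longrightarrow\K(S\on(p,\xi))=\K(S\on(p,[a]))\longleftarrow\K(R'\on a).\]
The left map is an equivalence by Theorem~\ref{devissage}. The right map is an equivalence by the same theorem for the distinguished element $p$, applied to $S$ and to $S[1/[a]]$.
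\end{proof}

An algebra $R'$ as in the theorem always exists, namely $S/p$. We keep this notation for the two corollaries.

\begin{corollary}\label{homotopy}
The map $\K(R\on p)\to\K(R[T_1,\dots,T_n]\on p)$ is an equivalence for all $n$. Hence $\K(R\on p)\simeq\KH(R\on p)$ and $\K(R;\ZZ_p)\simeq\KH(R;\ZZ_p)$. The same holds for smooth $W(B)$-algebras.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{tilting} and from Theorem~\ref{perfect} for polynomial rings over $R'$ and $R'[1/a]$. For a smooth $W(B)$-algebra $S$, use instead $\K(S\on p)\simeq\K(S/p)$. The $p$-adic statement follows because $\K(-;\ZZ_p)\simeq\KH(-;\ZZ_p)$ on $\ZZ[1/p]$-algebras \cite[Prop.~1.6]{Wei}.
\end{proof}

\begin{corollary}\label{truncated}
If $R/p$ has relative dimension $\le d$ over $A/p$, then $\K(R\on p;\FF_p)$ is $d$-truncated. If moreover $A$ is $p$-torsion-free, it is $(d-1)$-truncated.
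\end{corollary}
\begin{proof}
The relative dimension of $R'$ is locally constant. Discarding a factor on which $a$ is invertible, we may assume it is $\le d$. Our spectrum is the fibre of $\K(R';\FF_p)\to\K(R'[1/a];\FF_p)$, and both terms are $d$-truncated by Theorem~\ref{perfect}.

Suppose that $A$ is $p$-torsion-free. Both $A[p]$ and $B[a]$ compute the first Koszul homology of $(p,\xi)$ on $W(B)$, so $a$ is a nonzerodivisor in $B$, hence in $R'$. We must show that a class $c\in\K_d(R';\FF_p)$ which vanishes on $R'[1/a]$ is zero.

If $d=0$, then $R'$ is perfect. By Theorem~\ref{perfect}, $c$ is a locally constant $\FF_p$-valued function, and it vanishes on a dense open set.

Let $d\ge1$. Since $\K(-;\FF_p)$ is a $d$-truncated Zariski sheaf on $\operatorname{Spec}R'$, it is enough to show that $c$ vanishes in each local ring $O$ of $R'$. By Kelly--Morrow \cite[Thm.~2.1]{KM}, the group $\K_d(O;\FF_p)$ is naturally the subgroup of logarithmic forms in $\Omega^d_O$. The form attached to $c$ vanishes at every prime of $O[1/a]$, so it is killed by a power of $a$. It is zero because $\Omega^d_O$ is a free $O$-module.
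\end{proof}

\begin{example}\label{sharp}
The first bound is attained by $R=\FF_p[T_1^{\pm1},\dots,T_d^{\pm1}]$. For the second, let $V$ be the $a$-adic completion of $\FF_p[a^{1/p^\infty}]$ and let $B=V\times_{\FF_p}V$, with $a$ embedded diagonally. Then $A=W(B)/([a]+p)$ is a $p$-torsion-free perfectoid ring. Theorems~\ref{tilting} and~\ref{perfect} give
\[\K(A\on p;\FF_p)\simeq\operatorname{fib}\bigl(R\Gamma_{\mathrm{cdh}}(B,\FF_p)\to R\Gamma_{\mathrm{cdh}}(B[1/a],\FF_p)\bigr).\]
As $\operatorname{Spec}B$ is connected and $\operatorname{Spec}B[1/a]$ is not, $\K_{-1}(A\on p;\FF_p)\neq0$. By the fundamental theorem, this group is a summand of $\K_{d-1}(A[T_1^{\pm1},\dots,T_d^{\pm1}]\on p;\FF_p)$.
\end{example}

\section{Residues and primitive classes}

This section is independent of the previous two. Its aim is to construct the contraction operators used for Theorem~\ref{introbasis}. Write
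\[\E(S)=\K(S\on p),\qquad \NE_*(S)=\ker\bigl(\E_*(S[T])\xrightarrow{T\mapsto0}\E_*(S)\bigr).\]
For $c\in\E_*(S[T])$ and an element $b$ of an $S$-algebra $S'$, let $c(b)\in\E_*(S')$ be the image of $c$ under $T\mapsto b$. The class of a unit $b$ in $\K_1$ is denoted $\{b\}$. All classes are homogeneous, and the signs $\pm$ depend only on degrees.

Define the residue $\res_t\colon\E_{n+1}(S((t)))\to\E_n(S)$ as the composite
\[\E_{n+1}(S((t)))\xrightarrow{\partial}\K_n(S[[t]]\on(p,t))\cong\K_n(S[t]\on(p,t))\longrightarrow\E_n(S),\]
where the last map is restriction of scalars. It is natural in $S$ and $\K_*(S)$-linear up to sign.

\begin{lemma}\label{residue}
Let $e\in\E_*(S[[t]])$, $c\in\E_*(S[T])$ and $b\in S$. Then
\[\res_t(\{t\}e)=\pm e|_{t=0},\qquad \res_t c(t^{-1})=0,\qquad \res_t\bigl(\{1-bt\}c(t^{-1})\bigr)=\pm\bigl(c(b)-c(0)\bigr).\]
\end{lemma}
\begin{proof}
The first formula holds because $\partial\{t\}$ is, up to sign, the class of $S[[t]]/t$. A class defined on the complement of finitely many disjoint sections of $\mathbb P^1_S$ has residues summing to zero. Indeed, the sum is obtained by mapping its boundary to $\E_*(\mathbb P^1_S)$, where it vanishes, and then pushing forward to $S$. Let $w=t^{-1}$ be the coordinate. Apply this to $c(w)$, to $\{w-b\}c(w)$ and to $\{w\}c(w)$, and use $1-bt=(w-b)/w$.
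\end{proof}

The next lemma says that a given class with supports depends only on a finite jet.

\begin{lemma}\label{jets}
Let $D$ be a $\ZZ[t]$-algebra, $J\subset D$ an ideal, and $\gamma\in\K_*(D\on(p,t))$ a class which vanishes over $D/J$. Let $C$ be a ring with bounded $p$-power torsion. Then there is an $m$ such that $\gamma$ is killed by every $\ZZ[t]$-algebra map $D\to C[[t]]$ which carries $J$ into $(p^m,t^m)$.
\end{lemma}
\begin{proof}
Otherwise, choose for each $m$ such a map $\sigma_m$ with $\sigma_m(\gamma)\ne0$. Together they give a map from $D$ to
\[Q=\varinjlim_k\prod_{m\ge k}C[[t]].\]
The element $t$ is a nonzerodivisor in $Q$, and the rings $Q/t^k$ have uniformly bounded $p$-power torsion. Hence the derived $(p,t)$-completion of $Q$ is $\widehat Q=\varprojlim Q/(p^k,t^k)$. The map $D\to\widehat Q$ kills $J$, so $\gamma$ vanishes over $\widehat Q$. By formal invariance it vanishes over $Q$, and therefore over $\prod_{m\ge k}C[[t]]$ for some $k$. This is a contradiction.
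\end{proof}

\begin{definition}
A class $\theta\in\NE_*(S)$ is \emph{primitive} if the following hold for all elements $b,b'$ of any $S$-algebra:
\begin{enumerate}
\item $\theta(b+b')=\theta(b)+\theta(b')$;
\item $\{b+b'\}\theta(b+b')=\{b\}\theta(b)+\{b'\}\theta(b')$ whenever $b$, $b'$ and $b+b'$ are units.
\end{enumerate}
\end{definition}

Thus $\theta(b)$ behaves like $b\,\theta$, and $\{b\}\theta(b)$ like $db\wedge\theta$. The product of a primitive class with an element of $\K_*(S)$ is again primitive.

We find primitive classes as leading terms. The construction is a residue form of the Frobenius and derivation operators on $N\K$-groups studied by Stienstra \cite{Sti}, and the passage to a leading term is modelled on Kato's refined Swan conductor \cite{Kat}.

\begin{proposition}\label{primitive}
Let $S$ have bounded $p$-power torsion. If $\NE_*(S)\ne0$, then it contains a nonzero primitive class.
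\end{proposition}
\begin{proof}
Take $0\ne c\in\NE_*(S)$, and put $e_0=c(z^{-1})$ and $e_1=\{z\}c(z^{-1})$ in $\E_*(S((z)))$. For every $S$-algebra $S'$ and $i=0,1$ we have a homomorphism
\[\lambda_i\colon1+zS'[[z]]\longrightarrow\E_*(S'),\qquad f\longmapsto\res_z(\{f\}e_i).\]

We claim that both vanish on $1+z^mS'[[z]]$ for some $m$ independent of $S'$. Apply Lemma~\ref{jets} with $z$ in place of $t$, taking $D=S[z,y^{\pm1}]$, $J=(y-1)$, $\gamma=\{y\}\partial e_i$ and $C=S[v]$. For large $m$ it shows that $\{1+vz^m\}\partial e_i=0$ over $S[v][[z]]$. Substituting any element of $S'[[z]]$ for $v$ proves the claim.

On the other hand, $\lambda_0(1-Tz)=\pm c\neq0$ by Lemma~\ref{residue}. So there is a largest $N\ge1$ such that one of the $\lambda_i$ is nonzero on $1+z^NS'[[z]]$ for some $S'$. Put
\[\theta_i=\lambda_i(1-Tz^N)\in\NE_*(S),\qquad\text{so that}\qquad\theta_i(b)=\lambda_i(1-bz^N).\]
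By maximality of $N$, the $\lambda_i$ vanish on $1+z^{N+1}S'[[z]]$. Hence both $\theta_i$ satisfy (1), and one of them is nonzero.

If $b$ is a unit, the Steinberg relation $\{1-bz^N\}\{bz^N\}=0$ reads
\[\{1-bz^N\}\{b\}=-N\{1-bz^N\}\{z\}.\]
Multiply by $e_0$ or $e_1$ and take residues. Using $\{z\}\{z\}=\{-1\}\{z\}$, we find
\[\{b\}\theta_0(b)=\pm N\theta_1(b),\qquad \{b\}\theta_1(b)=\pm N\{-1\}\theta_1(b).\]
The right sides are additive in $b$, so both $\theta_i$ satisfy (2).
\end{proof}

As a first consequence we recover Vorst's local-global principle \cite{Vor}, here with supports.

\begin{corollary}\label{local}
Let $S$ have bounded $p$-power torsion. If $\NE_*(S_{\mathfrak m})=0$ for all maximal ideals $\mathfrak m$, then $\NE_*(S)=0$.
\end{corollary}
\begin{proof}
For $f\in S$, the colimit of $S[T]$ along $T\mapsto fT$ is $S+TS[1/f][T]$. The kernel of the augmentation of this ring to $S$ is uniquely $f$-divisible, so the augmentation is an equivalence on $\K$-theory with supports in $(p,f)$. By the localization sequence, $\NE_*(S[1/f])$ is the colimit of $\NE_*(S)$ along $T\mapsto fT$.

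Suppose that $\theta$ is nonzero and primitive. Then $\{f\in S:\theta(fT)=0\}$ is a proper ideal, so it lies in a maximal ideal $\mathfrak m$. By hypothesis $\theta$ vanishes over $S[1/f]$ for some $f\notin\mathfrak m$. Then $\theta(f^kT)=0$ for some $k$, a contradiction.
\end{proof}

Now let $\tau\colon S\to S[[t]]$ be a ring map which is the identity modulo $t$. Regard $S[T]((t))$ as an $S$-algebra through $\tau$, and write $c^\tau(b)$ for evaluation with respect to this structure. Define the \emph{contraction}
\[\iota_\tau\colon\NE_{n+1}(S)\longrightarrow\NE_n(S),\qquad \iota_\tau(c)=\res_t\,c^\tau\bigl((1+t)T/t\bigr).\]
The residue lies in $\E_n(S[T])$, and by naturality it vanishes at $T=0$. If $x$ is a unit with $\tau(x)=x$, then $\iota_\tau$ commutes with multiplication by $\{x\}$ up to sign. For the variable that $\tau$ moves, we get an analogue of the Leibniz rule for contracting $d\log x\wedge\theta$ with $x\,\partial/\partial x$.

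\begin{proposition}\label{cartan}
Let $x\in S^\times$ satisfy $\tau(x)=(1+t)x$. For every primitive $\theta$,
\[\iota_\tau(\{x\}\theta)=\pm\{x\}\iota_\tau(\theta)\pm\theta.\]
\end{proposition}
\begin{proof}
Since $\{\tau(x)\}=\{x\}+\{1+t\}$, we must show that
\[\res_t\bigl(\{1+t\}\,\theta^\tau((1+t)T/t)\bigr)=\pm\theta.\]
By the fundamental theorem \cite[Thm.~6.6]{TT}, the map $\E_*(S[T])\to\E_*(S[T^{\pm1}])$ is injective, so we may invert $T$. Apply primitivity to the units $b=T/t$ and $b'=T$ of $S[T^{\pm1}]((t))$. Subtracting $\{b\}$ times (1) from (2) gives
\[\{1+t\}\,\theta^\tau((1+t)T/t)=\{t\}\,\theta^\tau(T).\]
The class $\theta^\tau(T)$ is defined over $S[T^{\pm1}][[t]]$ and restricts to $\theta$ at $t=0$. Lemma~\ref{residue} concludes the proof.
\end{proof}

\section{Algebras with a $p$-basis}

In this section $A$ is either $W(B)$ with $B$ perfect, or a perfectoid ring $W(B)/\xi$ with $\xi=[a]+pu$. For an $A$-algebra $R$, let $\overline R$ be the animated ring $R\otimes^L_AA/p$.

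A map $P\to Q$ of animated $\FF_p$-algebras is \emph{relatively perfect} if the relative Frobenius $Q\otimes^L_{P,F}P\to Q$ is an equivalence. These maps include \'etale maps and are stable under composition, base change and filtered colimits. Their cotangent complexes vanish \cite[Lem.~6.5.13]{GR}.

\begin{definition}\label{pbasis}
A family $(x_i)_{i\in I}$ in $R$ is a \emph{$p$-basis over $A$} if the map $(A/p)[X_i:i\in I]\to\overline R$, $X_i\mapsto x_i$, is relatively perfect.
\end{definition}

For $A=\FF_p$ this is the classical condition: $R$ is reduced, and the monomials in the $x_i$ with exponents $<p$ form a basis of $R$ over $R^p$.

Given a $p$-basis, the complex $L_{R/A[X]}$ vanishes after $-\otimes^L_AA/p$, so $p$ acts invertibly on it. Thus, if $R$ is derived $p$-complete,
\begin{equation}\label{ext}
\operatorname{RHom}_R(L_{R/A[X]},R)=0.
\end{equation}
If $R$ has bounded $p$-power torsion, then replacing it by its $p$-completion changes neither $\overline R$ nor $\NE_*(R)$.

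\begin{lemma}\label{empty}
If $R$ has bounded $p$-power torsion and the empty family is a $p$-basis, then $\NE_*(R)=0$.
\end{lemma}
\begin{proof}
We may assume that $R$ is $p$-complete. Recall that a perfect animated ring is discrete \cite[Prop.~11.6]{BS}. If $A=W(B)$, then $\overline R$ is perfect, so $R$ is $p$-torsion-free and $R=W(\overline R)$.

Let $A=W(B)/\xi$. By \eqref{ext}, there is no obstruction to deforming $R$ along the maps $W(B)/\xi^{n+1}\to W(B)/\xi^n$. In the limit we obtain a derived $(p,\xi)$-complete, $\xi$-torsion-free $W(B)$-algebra $S$ with $S/\xi=R$. The animated $B$-algebra $B'=S\otimes^L_{\ZZ}\FF_p$ is derived $a$-complete, and $B'\otimes^L_BB/a\simeq\overline R$. By derived Nakayama it is relatively perfect over $B$, hence perfect. So $S=W(B')$ and $R=W(B')/\xi$.

In both cases Corollary~\ref{homotopy} applies.
\end{proof}

\begin{lemma}\label{taylor}
Let $R$ be $p$-complete with bounded $p$-power torsion, and let $(x_i)_{i\in I}$ be a $p$-basis.
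\begin{enumerate}
\item There are $A$-algebra maps $\tau_i\colon R\to R[[t]]$, equal to the identity modulo $t$, with $\tau_i(x_i)=(1+t)x_i$ and $\tau_i(x_j)=x_j$ for $j\ne i$.
\item For $r\in R$ and $m\ge1$, we have $\tau_i(r)\equiv r \bmod (p^m,t^m)$ for all but finitely many $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Make $R[t]/t^n$ an $A[X]$-algebra using the prescribed values. By \eqref{ext}, the identity of $R$ lifts successively to $A[X]$-algebra maps $R\to R[t]/t^n$. This proves (1).

Fix $m$. The elements satisfying (2) form an $A$-subalgebra $R_1$, which contains $p^mR$ and every $x_j$. Since $\tau_i(r)\equiv r$ modulo $t$, we have $\tau_i(r^{p^k})\equiv r^{p^k}$ modulo $(p,t)^{k+1}$. So $R_1$ also contains all $p^{2m}$-th powers. These powers and the $x_j$ generate $R/p$ over $A$. Hence $R_1+pR=R$, and so $R_1=R_1+p^mR=R$.
\end{proof}

\begin{proposition}\label{units}
If $R$ has bounded $p$-power torsion and a $p$-basis $(x_i)_{i\in I}$ consisting of units, then $\NE_*(R)=0$.
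\end{proposition}
\begin{proof}
We may assume that $R$ is $p$-complete. By Proposition~\ref{primitive}, it suffices to show that every primitive class $\theta$ vanishes. Put $\iota_i=\iota_{\tau_i}$ and $\ell_i=\{(-1)^{p-1}x_i\}\in\K_1(R)$.

For $J\subset I$, let
\[R_J=R\otimes_{\ZZ[X_j:j\in J]}\ZZ[X_j^{1/p^\infty}:j\in J].\]
This is a free $R$-module, so it has bounded $p$-power torsion. By base change and composition of relatively perfect maps, it has the $p$-basis $(x_i)_{i\notin J}$.

Suppose that $c\in\NE_*(R)$ vanishes over $R_J$. Then it vanishes over the finite free extension $R[x_j^{1/q}:j\in F]$, for some finite $F\subset J$ and some power $q>1$ of $p$. Multiply it there by $\prod_{j\in F}\{x_j^{1/q}\}$ and transfer to $R$, one variable at a time. The transfer of $\{x_j^{1/q}\}$ is the class of its norm, which is $\ell_j$. The projection formula gives
\begin{equation}\label{transfer}
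\Bigl(\prod_{j\in F}\ell_j\Bigr)c=0.
\end{equation}

\emph{Case 1}: $I$ is finite. We use induction on $|I|$, starting from Lemma~\ref{empty}. Pick $i\in I$. By induction $\NE_*(R_{\{i\}})=0$, so \eqref{transfer} shows that $\ell_i$ kills all of $\NE_*(R)$. Proposition~\ref{cartan} now gives
\[\theta=\pm\iota_i(\ell_i\theta)\pm\ell_i\,\iota_i(\theta)=0.\]

\emph{Case 2}: $I$ is arbitrary. We first show that $\iota_i(\theta)=0$ for all but finitely many $i$. The class $\theta$ comes from $\E_*(S[T])$ for a finitely generated subring $S\subset R$. Let $\theta'$ and $\theta''$ be its images under the two maps $S\to S\otimes_{\ZZ}S$. Over $D=(S\otimes_{\ZZ} S)[T,t]$, consider
\[\gamma=\partial\bigl(\theta'((1+t)T/t)-\theta''((1+t)T/t)\bigr)\in\K_*(D\on(p,t)).\]
This class vanishes modulo the kernel of $D\to S[T,t]$, which is finitely generated. Let $m$ be the integer supplied by Lemma~\ref{jets} for $C=R[T]$. Let $\sigma_i\colon D\to R[T][[t]]$ be $\tau_i$ on the first factor and the inclusion on the second. By Lemma~\ref{taylor}(2), $\sigma_i$ carries the kernel into $(p^m,t^m)$ for all $i$ outside a finite set $\Sigma$. For these $i$ we have $\sigma_i(\gamma)=0$, and therefore
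\[\iota_i(\theta)=\res_t\theta\bigl((1+t^{-1})T\bigr)=0\]
by Lemma~\ref{residue}.

By Case 1, $\theta$ vanishes over $R_{I\setminus\Sigma}$. So \eqref{transfer} holds for $c=\theta$ and some finite $F$ disjoint from $\Sigma$. Choose such an $F$ minimal, and suppose that it contains an element $i$. The class $\eta=\bigl(\prod_{j\in F\setminus\{i\}}\ell_j\bigr)\theta$ is primitive and satisfies $\ell_i\eta=0$. Also $\iota_i(\eta)=0$, since $\iota_i(\theta)=0$ and $\tau_i$ fixes $x_j$ for $j\neq i$. Proposition~\ref{cartan} gives $\eta=0$, contradicting minimality. Thus $F$ is empty and $\theta=0$.
\end{proof}

\begin{theorem}\label{regular}
Let $R$ be an $A$-algebra with bounded $p$-power torsion. Suppose that $R_{\mathfrak m}$ has a $p$-basis over $A$ for every maximal ideal $\mathfrak m$ containing $p$. Then $\K(R\on p)\to\K(R[T_1,\dots,T_n]\on p)$ is an equivalence for all $n$. Consequently $\K(R\on p)\simeq\KH(R\on p)$ and $\K(R;\ZZ_p)\simeq\KH(R;\ZZ_p)$.
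\end{theorem}
\begin{proof}
A $p$-basis remains one after localization, and we may adjoin $T$ to it to get a $p$-basis of the polynomial ring. So the hypothesis passes to $R[T]$, and it suffices to show that $\NE_*(R)=0$. By Corollary~\ref{local} we may assume that $R$ is local. If $p$ is a unit there is nothing to prove. Otherwise $R$ has a $p$-basis. Replacing each nonunit $x_i$ by $1+x_i$, we may assume that it consists of units, and Proposition~\ref{units} applies. The consequences follow as in Corollary~\ref{homotopy}.
\end{proof}

\begin{example}
Smooth $A$-algebras satisfy the hypothesis, being locally \'etale over polynomial rings. So does $R=A[[t_1,\dots,t_n]]$. Indeed, $\overline R=B[[t_1,\dots,t_n]]\otimes^L_BA/p$, and $B[[t_1,\dots,t_n]]$ is relatively perfect over $B[t_1,\dots,t_n]$. In characteristic $p$ no completion of $\K$-theory is needed. For instance, $B[[t]]$ and $B((t))$ are $\K$-regular for every perfect ring $B$.
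\end{example}

Recall from \cite{KM} that an $\FF_p$-algebra $R$ is \emph{Cartier smooth} if $L_{R/\FF_p}$ is a flat module and the inverse Cartier map $\Omega^*_R\to H^*(\Omega^\bullet_R)$ is an isomorphism.

\begin{corollary}\label{cartier}
A Cartier smooth $\FF_p$-algebra $R$ with $\Omega^1_R$ finitely generated is $\K$-regular. In particular $\K(R)\simeq\KH(R)$.
\end{corollary}
\begin{proof}
The hypotheses localize, so by Theorem~\ref{regular} it suffices to find a $p$-basis when $R$ is local. Then $\Omega^1_R$ is finite and flat, hence free on some $dx_1,\dots,dx_n$. The dual derivations $\partial_i$ commute and satisfy $\partial_i^p=0$, as one checks on the $x_j$. Applying \cite[Thm.~27.3]{Mat} to each in turn shows that $R$ is free over $\ker(d)$ on the monomials in the $x_i$ with exponents $<p$. The Cartier isomorphism in degree zero says that Frobenius maps $R$ isomorphically onto $\ker(d)$.
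\end{proof}

\begin{question}\label{q1}
Is every Cartier smooth $\FF_p$-algebra $\K$-regular, as asked in \cite{AMM}? Our argument needs derivations dual to a basis of $\Omega^1_R$. It does not apply when this module is flat but is not free over the local rings.
\end{question}

\begin{question}\label{q2}
Does the bound of Corollary~\ref{truncated} hold for algebras with a $p$-basis of $d$ elements? For $R$ smooth over a perfectoid ring, is $\K(R)\to\KH(R)$ an equivalence integrally? By Corollary~\ref{homotopy}, the second question depends only on $R[1/p]$.
\end{question}

\end{document}
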